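\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\newtheorem*{assL}{Assumption L}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\bm{1}}
\newcommand{\ak}{\bm{\alpha}^{(k)}}
\newcommand{\qk}{\bar{\bm{q}}^{(k)}}
\newcommand{\gk}{\bm{g}^{(k)}}

\begin{document}
\begin{frontmatter}

\title{Sharp conditions for the finite-type approximation of extinction in branching processes with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}

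\begin{abstract}
The global extinction probability vector $\bm q$ of a Galton--Watson process with countably many types can be approximated by replacing each type larger than $k$ with a random type at most $k$. Braunsteins, Decrouez and Hautphenne proved that the approximations converge when $\liminf_i q_i>0$ and the replacement distributions keep some mass on a fixed finite set. We find necessary and sufficient conditions. For an irreducible process with $\bm q\neq\bm 0,\one$, such replacements give convergence under every enumeration of the types if and only if the family tree almost surely has no isolated line of descent. We also give the criterion for a fixed enumeration, and a sharp upper bound on the limit points when isolated lines occur. We then characterise the replacement distributions that give convergence for all irreducible processes without isolated lines, and those that give convergence along a subsequence. The latter include replacement by the last type. These results need no moment assumptions.
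\end{abstract}

\begin{keyword}
multitype branching process \sep extinction probability \sep augmented truncation \sep isolated line of descent
\MSC[2020] 60J80 \sep 60J22 \sep 65H10
\end{keyword}

\end{frontmatter}

\section{Introduction}

In a multitype Galton--Watson process, individuals reproduce independently according to laws that depend on their types. A basic quantity is the probability $q_i$ that the population founded by one individual of type $i$ dies out. The vector $\bm q=(q_i)$ is the least fixed point of the progeny generating function $\bm G$. With finitely many types it can be computed by iteration, and in the irreducible non-singular case the spectral radius of the mean matrix decides whether $\bm q=\one$; see Harris \cite{Harris}.

With infinitely many types, the population may survive although each type disappears. The \emph{global} extinction probability $\bm q$ is then smaller than the \emph{partial} extinction probability $\tilde{\bm q}$, and the limit of a finite-type approximation depends on how the large types are treated. Hautphenne, Latouche and Nguyen \cite{HLN} made these types immortal or sterile. Braunsteins, Decrouez and Hautphenne \cite{BDH} instead replaced every type larger than $k$ by a type drawn from a distribution $\ak$ on $\{1,\dots,k\}$, in analogy with augmented truncations of Markov chains \cite{GS}. Let $\qk$ be the resulting extinction probability vector. In the irreducible case, their main theorem states that $\qk\to\bm q$ provided that
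\begin{equation}\label{old}
\liminf_{i\to\infty}q_i>0\qquad\text{and}\qquad
\liminf_{k\to\infty}\sum_{j\le N}\alpha^{(k)}_j>0\ \text{ for some }N.
\end{equation}
Their examples show that neither condition can simply be deleted. Later work has treated lower Hessenberg processes \cite{BH}, extinction in subsets of types \cite{BBHZ}, uniqueness of fixed points \cite{BZ}, and spectral conditions for global survival \cite{MT}. To our knowledge, \cite[Theorem 1]{BDH} has remained the most general convergence result for $\{\qk\}$.

Here we determine what is needed of the process, and what is needed of the replacements. For the process, the relevant property is that the family tree has no \emph{isolated} infinite line of descent. We prove that it can take the place of the first condition in \eqref{old} (Theorem~\ref{main}). For an irreducible process with $\bm q\ne\bm0,\one$, it is also necessary for convergence under every enumeration of the types, and it is equivalent to
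\[
\bm G'(\bm q)^n(\one-\bm q)\to\bm 0
\]
(Theorem~\ref{process}). It holds, for instance, for every irreducible process with independent Poisson numbers of children of each type, whatever the means. We also give the exact criterion for a fixed enumeration (Theorem~\ref{fixed}), and we identify the largest possible limit point of $\{\qk\}$ when isolated lines are present (Theorem~\ref{limit}).

For the replacements, we show that the second condition in \eqref{old} is necessary and sufficient for convergence to hold for all irreducible processes without isolated lines. The weaker conclusion $\liminf_k\qk=\bm q$, which still determines $\bm q$, holds for all these processes if and only if every positive sequence $u_j\to0$ satisfies
\[
\sum_{j\le k}\alpha^{(k)}_ju_j\ge\sup_{j>k}u_j\quad\text{for infinitely many }k
\]
(Theorem~\ref{replacement}). Replacement by the last type meets this condition; for that rule the conclusion was observed in \cite{BDH} for one family of examples. For uniform replacement we obtain a growth condition, which settles the parameter range left open in \cite[Example 3]{BDH}.

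We use the \emph{seeds} of \cite{BDH} and add two tools. The first shows that, when there are finitely many lines of descent, the seeds eventually consist of one almost immortal individual per line and a remainder whose total chance of survival vanishes. The second builds supersolutions of $\bm s=\bm G(\bm s)$ that approximate $\bm q$ and yet tend to $1$ at infinity. This reduces the question of convergence to a linear inequality for $\ak$.

Section~\ref{prelim} fixes the notation, and Section~\ref{construction} constructs the seeds and the finite-type processes. The main theorems are proved in Section~\ref{conditions}. Section~\ref{isolated} treats a fixed enumeration and processes with isolated lines. Section~\ref{criteria} gives an explicit test for isolated lines and a condition for $\bm q=\one$. Last-type and uniform replacement are studied in Section~\ref{examples}, with one proof deferred to the appendix.

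\section{Preliminaries}\label{prelim}

The type set is $\cS=\{1,2,\dots\}$, and $T_k=\{1,\dots,k\}$. Each individual has finitely many children. Under $\PP_i$, the family tree $\cT$ has a root of type $i$. Inequalities and limits of vectors are componentwise. For a vector $\bm s$ and an individual $v$, we write $s_v$ for the entry of $\bm s$ at the type of $v$. We use the conventions $0^0=1$ and $t^\infty=0$ for all $t\in[0,1]$.

The progeny generating function is
\[
G_i(\bm s)=\EE_i\prod_{v\text{ child of the root}}s_v,\qquad \bm s\in[0,1]^{\cS}.
\]
Put $q_i=\PP_i(\cT\text{ is finite})$ and $\bm p=\one-\bm q$. We call $\bm s\in[0,1]^\cS$ a \emph{supersolution} if $\bm G(\bm s)\le\bm s$. Since $\bm q$ is the increasing limit of the iterates of $\bm G$ at $\bm 0$, it is a fixed point and is the least supersolution; see \cite{Moyal,Zucca}.

Let $M_{ij}\in[0,\infty]$ be the mean number of type-$j$ children of a type-$i$ parent. The process is \emph{irreducible} if the directed graph with edges $\{(i,j):M_{ij}>0\}$ is strongly connected. In that case either $\bm q=\one$ or $p_j>0$ for all $j$. The process is \emph{lower Hessenberg} if $M_{ij}=0$ for $j>i+1$.

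The approximations depend on the order in which the types are listed. To \emph{change the enumeration} is to list $\cS$ in another order and let $T_k$ consist of the first $k$ types in the list. This affects neither $\bm q$ nor statements such as $u_j\to0$.

A \emph{line} is an infinite line of descent starting at the root. By K\"onig's lemma, $\cT$ is infinite if and only if it contains a line.

\begin{definition}
Let $R\in\{0,1,\dots,\infty\}$ be the number of lines, except that we set $R=\infty$ if some line uses only finitely many types. Let $h_i=\PP_i(R=1)$.
\end{definition}

The exception matters only for reducible processes (Lemma~\ref{lines}). The variable $R$ does not depend on the enumeration, and it is the sum of the corresponding variables for the subtrees of the children of the root. If $1\le R<\infty$, then the subtree of some individual has $R=1$. Hence
\begin{equation}\label{zeroinf}
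\bm h=\bm 0\quad\Longleftrightarrow\quad \PP_i(R\in\{0,\infty\})=1\ \text{ for all }i.
\end{equation}

\section{Pathwise construction of the seeds and the finite-type processes}\label{construction}

Let $\cT_k$ be the subtree of individuals whose strict ancestors all have types in $T_k$. Following \cite{BDH}, we call its members with types outside $T_k$ the \emph{seeds} of level $k$, and we denote their set by $\cL_k$. Put $Y_k=|\cL_k|$ if $\cT_k$ is finite, and $Y_k=\infty$ otherwise. (In \cite{BDH} the value $0$ is used in the second case.)

The $\sigma$-fields $\cF_k=\sigma(\cT_k)$ increase and together generate $\sigma(\cT)$. Given $\cF_k$, the subtrees rooted at the seeds are independent, each with the law determined by the type of its root. This is the branching property at a stopping line \cite{Jagers}. Define
\[
H^{(k)}_i(\bm s)=\EE_i\Big(\prod_{v\in\cL_k}s_v\,;\,Y_k<\infty\Big),\qquad
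g_i^{(k)}(t)=H_i^{(k)}(t\one)=\EE_i\,t^{Y_k}.
\]
Conditioning on the first generation gives
\begin{equation}\label{H}
H_i^{(k)}(\bm s)=G_i\big(\bm H^{(k)}(\bm s)\big)\quad(i\le k),\qquad H_i^{(k)}(\bm s)=s_i\quad(i>k).
\end{equation}

Let $\ak$ be a probability distribution on $T_k$, extended by zero, and write $\ak\bm s=\sum_j\alpha_j^{(k)}s_j$. In the $k$th \emph{augmented process}, every child whose type is outside $T_k$ independently receives a new type with law $\ak$. The generating function of this process is
\[
\bar G_i^{(k)}(\bm s)=G_i(s_1,\dots,s_k,\ak\bm s,\ak\bm s,\dots),\qquad i\le k.
\]
Let $\qk$ be its extinction probability vector. Put $x_k=\ak\qk$, and $\bar q_i^{(k)}=x_k$ for $i>k$. The following representation is essentially that of \cite[Section 4]{BDH}.

\begin{lemma}\label{rep}
We have $\qk=\gk(x_k)$, and $x_k$ is the least $t\in[0,1]$ such that $\ak\gk(t)\le t$. Moreover, $\liminf_k\qk\ge\bm q$.
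\end{lemma}

\begin{proof}
The augmented tree is obtained from $\cT_k$ by grafting at each seed an independent augmented tree whose root type has law $\ak$. It is finite exactly when $\cT_k$ and all the grafts are finite. Thus $\qk=\gk(x_k)$, and $\ak\gk(x_k)=x_k$.

If $\ak\gk(t)\le t$, then by \eqref{H} the restriction of $\gk(t)$ to $T_k$ is a supersolution for $\bar{\bm G}^{(k)}$. Hence $x_k\le\ak\gk(t)\le t$. Finally, $\bar q_i^{(k)}\ge\PP_i(Y_k=0)$, which increases to $q_i$ because a finite tree uses finitely many types.
\end{proof}

Only upper bounds on $\qk$ are therefore at issue. For a bounded sequence $\bm u$, write $u_k^*=\sup_{j>k}u_j$.

\begin{lemma}\label{compare}
If $\one-\bm u$ is a supersolution and $\ak\bm u\ge u_k^*$, then $\bar q_i^{(k)}\le1-u_i$ for all $i\le k$. For a lower Hessenberg process, it is enough that $\ak\bm u\ge u_{k+1}$.
\end{lemma}

\begin{proof}
By monotonicity, $\bar G_i^{(k)}(\one-\bm u)\le G_i(\one-\bm u)\le1-u_i$ for $i\le k$. In the lower Hessenberg case, these $G_i$ depend only on the first $k+1$ coordinates.
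\end{proof}

Let $R_k$ be the number of seeds of level $k$ with an infinite subtree if $Y_k<\infty$, and let $R_k=\infty$ otherwise.

\begin{lemma}\label{lines}
We have $R_k\le Y_k$ and $R_k\uparrow R$. If the process is irreducible, then $R$ is almost surely the number of lines.
\end{lemma}

\begin{proof}
Some $\cT_k$ is infinite exactly when some line uses finitely many types, and then $R_k=R=\infty$ for all large $k$. While $\cT_k$ is finite, each line passes through exactly one seed of level $k$. The seeds thus partition the lines into $R_k$ classes, and the partition is refined as $k$ increases. Two distinct lines are separated once $T_k$ contains the types of their common initial segment. Hence $R_k\uparrow R$.

Now let the process be irreducible. We may assume $\bm q\ne\one$. Fix $k$. There are a finite set $F\subset\cS\setminus T_k$ and $\delta>0$ such that, from any type in $T_k$, a seed with type in $F$ is born within $k$ generations with probability at least $\delta$. Apply the conditional Borel--Cantelli lemma at generations $0,k,2k,\dots$. Almost surely, if $\cT_k$ is infinite then it has infinitely many seeds with types in $F$. Since $\min_{j\in F}p_j>0$, infinitely many of these have infinite subtrees, so there are infinitely many lines.
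\end{proof}

\section{Necessary and sufficient conditions for the convergence of $\{\qk\}$ to $\bm q$}\label{conditions}

We consider two conditions on the replacement distributions. The first is Assumption 1 of \cite{BDH}.

\begin{assA}
For some $N$, $\ \liminf_k\sum_{j\le N}\alpha_j^{(k)}>0$.
\end{assA}

\begin{assB}
For every sequence of positive numbers $u_j\to0$, we have $\ak\bm u\ge u_k^*$ for infinitely many $k$.
\end{assB}

Assumption A implies Assumption B, because it keeps $\ak\bm u$ away from zero while $u_k^*\to0$. The converse is false (Section~\ref{examples}). Our condition on the process is the absence of isolated lines.

\begin{assL}
$\bm h=\bm0$.
\end{assL}

\subsection{A motivating example}

The condition $\liminf_iq_i>0$ was motivated in \cite{BDH} by the dichotomy between extinction and unbounded growth. The next example shows that this dichotomy does not ensure convergence, and that the enumeration can matter.

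\medskip\noindent\textbf{Example 1.}
The types are $O$ and $A_n,B_n$ for $n\ge1$. Type $O$ has one child, of type $A_1$, with probability $1/2$, and no child otherwise. Type $A_n$ has one child of type $A_{n+1}$ and $n$ children of type $B_n$. Type $B_n$ has one child, of type $O$, with probability $4^{-n}$, and no child otherwise. The process is irreducible, $q_O=1/2$, and on survival the population size tends to infinity. We always replace by $O$. The type-$O$ individuals of the augmented process then form a single-type Galton--Watson process with extinction probability $\bar q_O^{(k)}$.

With the enumeration $O,A_1,B_1,A_2,B_2,\dots$ and odd $k$, its mean is at most $\frac12(1+\sum_nn4^{-n})=\frac{13}{18}$. So $\bar q_O^{(k)}=1$ for all odd $k$.

With the enumeration $O,A_1,A_2,B_1,A_3,B_2,\dots$, let $A_n$ be the last $A$-type in $T_k$. All $n+1$ children of a type-$A_n$ individual are replaced. The single-type process thus has at least $n+1$ children per individual with probability $1/2$, and none otherwise. So $\bar q_O^{(k)}\to1/2=q_O$.

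\subsection{Seeds and isolated lines}

Call a type $j$, or an individual of that type, \emph{robust} if $q_j<1/2$. On $\{Y_k<\infty\}$, let $Y_k^\circ$ be the number of robust seeds of level $k$, and put
\[
D_k=\sum_{v\in\cL_k}\min(q_v,p_v).
\]
Note that $R<\infty$ implies $Y_k<\infty$ for all $k$.

\begin{lemma}\label{split}
Almost surely on $\{R<\infty\}$, we have $D_k\to0$, and $Y_k^\circ=R$ for all large $k$.
\end{lemma}

\begin{proof}
We use Hunt's lemma \cite[Theorem 2]{BD}: if uniformly bounded variables $X_k$ converge almost surely to $X$, then $\EE(X_k\mid\cF_k)\to\EE(X\mid\cF_\infty)$ almost surely. Fix an integer $m\ge0$. By Lemma~\ref{lines}, the indicator of $\{R_k=m\}$ converges to that of $\{R=m\}$. Hence
\begin{equation}\label{hunt}
\PP_i(R_k=m\mid\cF_k)\to1\quad\text{a.s. on }\{R=m\}.
\end{equation}
Given $\cF_k$, on $\{Y_k<\infty\}$, the variable $R_k$ is a sum of independent Bernoulli variables with means $p_v$, $v\in\cL_k$. Therefore
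\[
\big|\EE_i\big((-1)^{R_k}\mid\cF_k\big)\big|=\prod_{v\in\cL_k}\big(1-2\min(q_v,p_v)\big)\le e^{-2D_k}.
\]
On $\{R=m\}$ the left side tends to $1$ by \eqref{hunt}, so $D_k\to0$.

If $R_k\neq Y_k^\circ$, then a robust seed has a finite subtree or a non-robust seed has an infinite one. So $\PP_i(R_k\ne Y_k^\circ\mid\cF_k)\le D_k$. As $Y_k^\circ$ is $\cF_k$-measurable, comparison with \eqref{hunt} gives $Y_k^\circ=m$ for all large $k$.
\end{proof}

\begin{corollary}\label{zeroone}
\begin{itemize}
\item[(i)] Assumption L holds whenever $\limsup_jh_j<1$. In particular, it holds if $\liminf_jq_j>0$.
\item[(ii)] If Assumption L holds, or $\limsup_jq_j<1$, or the process is lower Hessenberg, then $Y_k\to R$ almost surely.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Suppose $h_i>0$. Since $\bm h\le\bm p$, Lemma~\ref{split} shows that, almost surely on $\{R=1\}$ and for large $k$,
\[
\PP_i(R=1\mid\cF_k)\le\sum_{v\in\cL_k}h_v\le\sup_{j>k}h_j+D_k.
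\]
The left side tends to $1$ and $D_k\to0$. So $\limsup_jh_j=1$, and $\liminf_jq_j=0$.

(ii) We always have $Y_k\to R$ when $R=0$, and also when $R=\infty$ because $Y_k\ge R_k$. Under Assumption L there is no other case. Let $1\le R<\infty$. By Lemma~\ref{split}, it suffices to show that eventually all seeds are robust. If $\limsup_jq_j<1$, this follows from $D_k\to0$. In the lower Hessenberg case, for large $k$ all seeds have type $k+1$ and at least one is robust.
\end{proof}

In general, the non-robust seeds can be removed by a suitable choice of enumeration.

\begin{lemma}\label{enum}
Every process admits an enumeration and integers $k_1<k_2<\cdots$ such that, in this enumeration, $Y_{k_n}\to R$ almost surely for every initial type.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of robust types. Let $E_k$ be the event that $Y_k<\infty$ and some non-robust seed of level $k$ has an infinite subtree. On $\{Y_k<\infty\}$ we have $\PP_i(E_k\mid\cF_k)\le D_k$. So for every $\varepsilon>0$,
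\[
\PP_i(E_k,\,R<\infty)\le\varepsilon+\PP_i(D_k>\varepsilon,\,R<\infty).
\]
By Lemma~\ref{split}, the left side tends to $0$. By Fatou's lemma, almost surely on $\{R<\infty\}$ the event $E_k$ fails infinitely often. Then, for every $l$, every line meets a type in $\Lambda\setminus T_l$. Let $\mathcal U_l$ be the tree of individuals having no strict ancestor with type in $\Lambda\setminus T_l$. By K\"onig's lemma, $\mathcal U_l$ is almost surely finite on $\{R<\infty\}$.

We define finite sets $F_n$ recursively, with $F_0=\emptyset$. Choose $l\ge n$ with $F_{n-1}\subsetneq T_l$. Then choose $l'\ge l$ such that
\begin{equation}\label{exception}
\PP_i\big(R<\infty,\ \mathcal U_l\text{ contains a type larger than }l'\big)\le2^{-n}\quad\text{for all }i\le n,
\end{equation}
and put $F_n=T_l\cup(T_{l'}\setminus\Lambda)$. Enumerate $\cS$ so that each $F_n$ is an initial segment, and let $k_n=|F_n|$.

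Since $F_n$ is disjoint from $\Lambda\setminus T_l$, every seed of level $k_n$ in the new enumeration belongs to $\mathcal U_l$. If $R<\infty$ and the event in \eqref{exception} fails, the type of such a seed lies in $T_{l'}\setminus F_n\subseteq\Lambda$. By the Borel--Cantelli lemma, almost surely on $\{R<\infty\}$ we have $Y_{k_n}=Y_{k_n}^\circ$ for large $n$. Lemma~\ref{split}, applied in the new enumeration, gives $Y_{k_n}\to R$ on this event. On $\{R=\infty\}$ we use $Y_k\ge R_k$.
\end{proof}

\subsection{Supersolutions that tend to one}

The next lemma supplies the vectors needed in Lemma~\ref{compare}. For lower Hessenberg processes, fixed points whose entries tend to $1$ were studied in \cite{BH}. In the general case we obtain supersolutions by gluing together solutions on successive scales.

\begin{lemma}\label{super}
Suppose Assumption L holds, and let $N\ge1$ and $0<\varepsilon\le1/2$. There is a supersolution $\one-\bm u$ such that
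\[
u_j\to0,\qquad u_j\ge(1-\varepsilon)p_j\ \text{ for }j\le N,\qquad u_j>0\ \text{ whenever }p_j>0.
\]
\end{lemma}

\begin{proof}
Put $\bm\Phi(\bm w)=\one-\bm G(\one-\bm w)$, so that we need $\bm u\le\bm\Phi(\bm u)$. The map $\bm\Phi$ is increasing. A product of non-negative, non-increasing affine functions is convex, so $t\mapsto G_i(\one-t\bm w)$ is convex on $[0,1]$. Hence
\begin{equation}\label{concave}
\bm\Phi(t\bm w)\ge t\,\bm\Phi(\bm w),\qquad t\in[0,1],\ \bm w\in[0,1]^\cS.
\end{equation}

Let $\bm p^{[l]}$ equal $\bm p$ on $T_l$ and $0$ elsewhere. For $l\ge k$, set $\bm w^{k,l}=\one-\bm H^{(k)}(\one-\tfrac14\bm p^{[l]})$. By \eqref{H},
\begin{equation}\label{w}
w_j^{k,l}=\begin{cases}\Phi_j(\bm w^{k,l}),&j\le k,\\ p_j/4,&k<j\le l,\\ 0,&j>l.\end{cases}
\end{equation}
By dominated convergence and the branching property,
\[
\lim_{l\to\infty}w_j^{k,l}=1-H_j^{(k)}\big(\bm q+\tfrac34\bm p\big)=1-\EE_j\big(\tfrac34\big)^{R_k}.
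\]
By Lemma~\ref{lines} and \eqref{zeroinf}, this tends to $p_j$ as $k\to\infty$. We can therefore choose successively $N=l_{-1}<k_0\le l_0<k_1\le l_1<\cdots$ so that $\bm w^n:=\bm w^{k_n,l_n}$ satisfies
\begin{equation}\label{close}
w_j^n\ge(1-\varepsilon)p_j\qquad\text{for all }j\le l_{n-1}.
\end{equation}
Define
\[
\bm u=\sup_{n\ge0}2^{-n}\bm w^n.
\]
Then $u_j\le2^{-n-1}$ for $j>l_n$, and the two lower bounds on $\bm u$ follow from \eqref{close}.

It remains to prove $2^{-n}w_j^n\le\Phi_j(\bm u)$ for all $n$ and $j$. If $j\le k_n$, then \eqref{w} and \eqref{concave} give
\[
2^{-n}w_j^n=2^{-n}\Phi_j(\bm w^n)\le\Phi_j(2^{-n}\bm w^n)\le\Phi_j(\bm u).
\]
If $k_n<j\le l_n$, then \eqref{close} gives $2^{-n}w_j^n=2^{-n-1}p_j/2\le2^{-n-1}w_j^{n+1}$. As $j\le k_{n+1}$, the first case applies with $n+1$ in place of $n$. If $j>l_n$, then $w_j^n=0$.
\end{proof}

The inequality $\ak\bm u\ge u_k^*$ of Lemma~\ref{compare} cannot be avoided, in the following sense.

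\begin{lemma}\label{counter}
Let $\bm u$ be a positive sequence with $u_j\to0$. There is an irreducible process with finite mean family sizes, $\inf_jq_j\ge1/4$ and $\bm q\ne\one$, for which $\qk=\one$ whenever $\ak\bm u\le u_k^*$.
\end{lemma}

\begin{proof}
By scaling we may assume $\bm u\le\one$. Call $r$ a \emph{record} if $u_r>u_j$ for all $j>r$. For each $k$, the last index $j>k$ with $u_j=u_k^*$ is the first record after $k$. The records thus form an infinite sequence $r_1<r_2<\cdots$, and
\begin{equation}\label{record}
u_k^*=u_{r_{n+1}}\qquad\text{for }r_n\le k<r_{n+1}.
\end{equation}
Put $m_n=(u_{r_n}/u_{r_{n+1}})^{1/2}$. Then $m_n>1$ and $\prod_nm_n=\infty$.

We first define a \emph{basic} process. Types other than records have no children. Type $r_n$ has children of type $r_{n+1}$ only. With probability $m_n/(2m_n-1)$ their number is geometric on $\{1,2,\dots\}$ with mean $2m_n-1$, and otherwise it is zero. This law has mean $m_n$, and its generating function $f_n$ satisfies
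\[
\frac1{1-f_n(t)}-2=\frac1{m_n}\Big(\frac1{1-t}-2\Big).
\]
From type $r_n$, generation $l$ is therefore non-empty with probability $\big(2-(m_n\cdots m_{n+l-1})^{-1}\big)^{-1}$, which tends to $1/2$. The mean matrix $M^0$ of the basic process satisfies $(M^0\bm u)_i<u_i$ for all $i$. From a given initial type, type $i$ can occur in only one generation, so the expected total number of type-$i$ individuals is at most $1/u_i$.

Choose $\eta_i>0$ with $2\eta_i<u_i-(M^0\bm u)_i$ and $\sum_i\eta_i/u_i\le1/4$. In the required process, each type-$i$ individual has its basic children and, independently with probability $\eta_i$, two extra children of types $1$ and $i+1$. This process is irreducible, and $q_{r_1}\le1/2$. From any type, the basic tree is finite with probability at least $1/2$, and one of its members has extra children with probability at most $1/4$. So $q_j\ge1/4$ for all $j$.

Suppose $\ak\bm u\le u_k^*$, and let $\bar M^{(k)}$ be the mean matrix of the augmented process. By \eqref{record}, replacement does not increase the expected value of $\bm u$ at a basic child. Hence
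\[
(\bar M^{(k)}\bm u)_i\le(M^0\bm u)_i+2\eta_i<u_i\qquad\text{for all }i\le k.
\]
The augmented process is therefore subcritical, and $\qk=\one$.
\end{proof}

\subsection{Convergence to global extinction}

We first prove that our conditions are sufficient, and then that each is necessary.

\begin{theorem}\label{main}
Suppose Assumption L holds.
\begin{itemize}
\item[(i)] If $\liminf_k\sum_{j\le N_1}\alpha_j^{(k)}p_j>0$ for some $N_1$, then $\qk\to\bm q$. In particular, this is the case if the process is irreducible and Assumption A holds.
\item[(ii)] If the process is irreducible and Assumption B holds, then a subsequence of $\{\qk\}$ converges to $\bm q$, and $\liminf_k\qk=\bm q$.
\item[(iii)] If the process is irreducible and lower Hessenberg, then the conclusion of (ii) holds for every sequence of replacement distributions.
\end{itemize}
\end{theorem}

Part (i) contains \cite[Theorem 1]{BDH}, including its reducible cases. Indeed, $\liminf_jq_j>0$ implies Assumption L by Corollary~\ref{zeroone}. At an initial type $i$ with $q_i=1$, convergence follows from Lemma~\ref{rep}. If $q_i<1$, the hypotheses in \cite{BDH} require each $j\le N_1$ to satisfy $\tilde q_j<1$ or to have a path to $i$, and either gives $p_j>0$.

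\begin{proof}
By Lemma~\ref{rep}, only upper bounds are needed, and we may assume $\bm q\ne\one$.

(i) Take $\bm u$ from Lemma~\ref{super}, with $N\ge N_1$. Then $\ak\bm u\ge\frac12\sum_{j\le N_1}\alpha_j^{(k)}p_j$, which exceeds $u_k^*$ for all large $k$. By Lemma~\ref{compare}, for all large $k$,
\begin{equation}\label{upper}
\bar q_i^{(k)}\le q_i+\varepsilon\qquad\text{for all }i\le N.
\end{equation}
As $N$ and $\varepsilon$ are arbitrary, the result follows.

(ii) Now $\bm u$ is positive, so Assumption B and Lemma~\ref{compare} give \eqref{upper} for infinitely many $k$. For each $n\ge2$, choose such an index $k_n>k_{n-1}$ with $N=n$ and $\varepsilon=1/n$. Then $\bar{\bm q}^{(k_n)}\to\bm q$.

(iii) Since $\bm u$ is positive and tends to zero, $u_{k+1}\le\min_{j\le k}u_j\le\ak\bm u$ for infinitely many $k$. We conclude as in (ii), using the last assertion of Lemma~\ref{compare}.
\end{proof}

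Convergence is automatic if $\bm q=\one$. It is also automatic if $\bm q=\bm0$, because then no individual is childless. For all other irreducible processes, Assumption L is the weakest sufficient condition that does not refer to the enumeration. Let $J=\bm G'(\bm q)$ be the matrix with entries $J_{ij}=(\partial G_i/\partial s_j)(\bm q)$.

\begin{theorem}\label{process}
For an irreducible process with $\bm q\ne\bm0,\one$, the following are equivalent:
\begin{itemize}
\item[(a)] Assumption L holds;
\item[(b)] $\qk\to\bm q$ for every enumeration and every $\{\ak\}$ satisfying Assumption A;
\item[(c)] $\bm q$ is the componentwise infimum of the supersolutions $\bm s$ with $s_j\to1$;
\item[(d)] $\bm q$ is the only fixed point $\bm s$ of $\bm G$ with $\inf_j(1-s_j)/(1-q_j)>0$;
\item[(e)] $J^n(\one-\bm q)\to\bm0$.
\end{itemize}
\end{theorem}

Uniqueness results like (d) were proved under the hypothesis $\inf_jq_j>0$ by Moyal \cite[Lemma 3.3]{Moyal} and by Bertacchi and Zucca \cite{BZ}.

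\begin{proof}
Lemma~\ref{super} gives (a)$\Rightarrow$(c).

Assume (c), which does not depend on the enumeration. The minimum of finitely many supersolutions is a supersolution. So for all $N$ and $\varepsilon$ there is a supersolution $\one-\bm u$ with the first two properties listed in Lemma~\ref{super}. The proof of Theorem~\ref{main}(i) uses nothing else, and (b) follows.

Suppose (a) fails, say $h_i>0$. Take the enumeration of Lemma~\ref{enum}, and for large $k$ replace by a fixed type $j$ with $q_j>0$. By Lemma~\ref{rep}, $\liminf_kx_k\ge q_j$ and
\[
\liminf_n\bar q_i^{(k_n)}\ge\liminf_n\big(\PP_i(Y_{k_n}=0)+x_{k_n}\PP_i(Y_{k_n}=1)\big)\ge q_i+q_jh_i.
\]
So (b) fails. Thus (a), (b) and (c) are equivalent.

Let $V_n$ be the number of individuals in generation $n$ with an infinite subtree. It increases to the number of lines, which is almost surely $R$ by Lemma~\ref{lines}. We have $\PP_i(V_0=1)=p_i$ and $\PP_i(V_n=0)=q_i$. Conditioning on the first generation gives
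\[
\PP_i(V_{n+1}=1)=\sum_jJ_{ij}\,\PP_j(V_n=1).
\]
Hence $(J^n\bm p)_i=\PP_i(V_n=1)\to h_i$, which proves (a)$\Leftrightarrow$(e).

Assume (a), and let $\bm s\le\one-c\bm p$ be a fixed point, with $0<c<1$. Applying $\bm G$ to this inequality $n$ times gives $s_i\le\EE_i(1-c)^{V_n}$, which tends to $q_i$ by \eqref{zeroinf}. So (d) holds. Conversely, $s_i=\EE_i2^{-R}$ defines a fixed point, because $R$ is additive over the children of the root. It satisfies $\bm q+\frac12\bm h\le\bm s\le\one-\frac12\bm p$, so (d) forces $\bm h=\bm0$.
\end{proof}

\begin{theorem}\label{replacement}
Fix a sequence $\{\ak\}$ of replacement distributions.
\begin{itemize}
\item[(i)] We have $\qk\to\bm q$ for every irreducible process satisfying Assumption L if and only if Assumption A holds.
\item[(ii)] We have $\liminf_k\qk=\bm q$ for every irreducible process satisfying Assumption L if and only if Assumption B holds.
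\end{itemize}
Both equivalences remain true if we consider only irreducible processes with finite mean family sizes and $\inf_jq_j>0$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{main}. For necessity we use the processes of Lemma~\ref{counter}, which satisfy Assumption L by Corollary~\ref{zeroone}.

If Assumption B fails, then some positive $\bm u$ with $u_j\to0$ has $\ak\bm u<u_k^*$ for all large $k$. The corresponding process has $\qk=\one\ne\bm q$ for all large $k$.

If Assumption A fails, we can choose $0=k_0<k_1<\cdots$ with
\[
\sum_{j\le k_{n-1}+1}\alpha_j^{(k_n)}\le\frac1{2n}\qquad(n\ge1).
\]
For $n\ge1$ put $u_{k_n+1}=1/n$, and put $u_j=1/(2n)$ at the indices $j\in(k_{n-1},k_n]$ not so assigned. Then $\bm u\le\one$ is positive and tends to zero, and
\[
\bm\alpha^{(k_n)}\bm u\le\frac1{2n}+\frac1{2n}\le u_{k_n}^*.
\]
The corresponding process has $\bar{\bm q}^{(k_n)}=\one\ne\bm q$ for all $n\ge1$.
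\end{proof}

\section{Fixed enumerations and relaxations of Assumption L}\label{isolated}

Example 1 shows that a process with isolated lines can behave well in a particular enumeration. We now give the criterion for this. We say that $X_k\to\infty$ \emph{on survival} if $\PP_i(X_k\le K,\,R\ge1)\to0$ for all $i$ and $K$. By Corollary~\ref{zeroone}, Assumption L implies that $Y_k\to\infty$ on survival.

\begin{theorem}\label{fixed}
Consider any process in a fixed enumeration, and fix $N$.
\begin{itemize}
\item[(i)] Let $a_k=\sum_{j\le N}\alpha_j^{(k)}p_j$. If $a_k>0$ for large $k$ and $a_kY_k\to\infty$ on survival, then $\qk\to\bm q$.
\item[(ii)] Suppose $\liminf_k\sum_{j\le N}\alpha_j^{(k)}p_jq_j>0$. Then $\qk\to\bm q$ if and only if $Y_k\to\infty$ on survival.
\end{itemize}
\end{theorem}

Part (i) allows $a_k\to0$, so it applies beyond Assumption A, although there it gives only a sufficient condition. The necessity in (ii) follows the argument of \cite[Lemma 4]{BDH}.

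\begin{proof}
(i) Put $t_k=1-a_k/2$. For every $i$,
\[
g_i^{(k)}(t_k)\le q_i+\EE_i\big(e^{-a_kY_k/2};R\ge1\big)=q_i+o(1).
\]
So for large $k$ we have $1-g_j^{(k)}(t_k)\ge p_j/2$ for all $j\le N$, and hence $\ak\gk(t_k)\le t_k$. Lemma~\ref{rep} gives $x_k\le t_k$ and $\bar q_i^{(k)}\le g_i^{(k)}(t_k)\le q_i+o(1)$.

(ii) Sufficiency follows from (i). For necessity, the hypothesis and Lemma~\ref{rep} give a constant $c>0$ with $x_k\ge c$ for large $k$. Then
\[
\bar q_i^{(k)}\ge\PP_i(Y_k=0)+c^K\,\PP_i(Y_k\le K,\,R\ge1),
\]
and the first term on the right tends to $q_i$.
\end{proof}

When convergence to $\bm q$ fails, the error is governed by the law of $R$. Let $\psi_i(t)=\EE_it^R$. For a probability distribution $\bm\alpha$ on $\cS$, let $x$ be the least solution in $[0,1]$ of $\bm\alpha\bm\psi(t)=t$, and define
\[
\hat{\bm q}=\bm\psi(x).
\]
This vector does not depend on the enumeration.

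\begin{theorem}\label{limit}
Suppose the process is irreducible and $\ak$ converges componentwise to a probability distribution $\bm\alpha$.
\begin{itemize}
\item[(i)] In every enumeration, $\limsup_k\qk\le\hat{\bm q}$. Equality holds in the enumeration of Lemma~\ref{enum}.
\item[(ii)] If $\limsup_jq_j<1$ or the process is lower Hessenberg, then $\qk\to\hat{\bm q}$.
\item[(iii)] We have $\hat{\bm q}=\bm q$ if and only if Assumption L holds or $\bm\alpha\bm q=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\hat q_i-q_i=\EE_i(x^R;1\le R<\infty)$, and $x=0$ exactly when $\bm\alpha\bm q=0$. Together with \eqref{zeroinf}, this proves (iii).

The function $\Psi=\bm\alpha\bm\psi$ is a power series with non-negative coefficients and $\Psi(1)\le1$. Suppose first that $\Psi(t)\equiv t$. Then $R=1$ almost surely from some type. By irreducibility, no type can have two or more children, and then no type can be childless. So $\qk=\hat{\bm q}=\bm0$ and there is nothing to prove. In all other cases, $\Psi(t)>t$ on $[0,x)$, and convexity gives $\Psi(t)<t$ on $(x,1)$. Note that $\ak\to\bm\alpha$ in total variation, by Scheff\'e's lemma.

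We prove the upper bound. If $x=1$, then $\PP_j(R<\infty)=1$ for some $j$, and hence for all $j$ by irreducibility; so $\hat{\bm q}=\one$. If $x<t<1$, then $g_i^{(k)}(t)\le\EE_it^{R_k}\to\psi_i(t)$, so $\ak\gk(t)<t$ for large $k$. By Lemma~\ref{rep}, $x_k\le t$ for large $k$, and $\limsup_k\qk\le\bm\psi(t)$. Now let $t\downarrow x$.

By Lemma~\ref{enum} and Corollary~\ref{zeroone}(ii), it remains to show that $\liminf\qk\ge\hat{\bm q}$ along any subsequence on which $Y_k\to R$ almost surely for every initial type. If $x=0$, this is Lemma~\ref{rep}. Otherwise let $0\le t<x$. Along the subsequence $\gk(t)\to\bm\psi(t)$, so eventually $\ak\gk(t)>t$. By convexity, $\ak\gk(s)\le s$ for $s\in[x_k,1]$. Hence eventually $x_k>t$, and $\liminf\qk\ge\bm\psi(t)$. Now let $t\uparrow x$.
\end{proof}

Part (ii) covers \cite[Example 1]{BDH}, a lower Hessenberg process for which a limit different from $\bm q$ was found by direct computation.

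\section{Conditions for $\bm h=\bm0$ and $\bm q=\one$}\label{criteria}

For branching random walks whose children are placed independently, Assumption L can be checked without knowing $\bm q$. Say that the process has \emph{independent dispersal} if $G_i(\bm s)=f_i(\sum_j\Pi_{ij}s_j)$, where each $f_i$ is a probability generating function and $\Pi$ is a stochastic matrix. Let $Q_{ij}=f_i'(0)\Pi_{ij}$. The first assertion below parallels the theorem of Church \cite{Church} and Lindvall \cite{Lindvall} for single-type processes in a varying environment.

\begin{proposition}\label{dispersal}
An irreducible process with independent dispersal satisfies Assumption L if and only if $Q^n\one\to\bm0$. Under the hypothesis on $\{\ak\}$ in Theorem~\ref{fixed}(ii), and in any fixed enumeration, this is also equivalent to $\qk\to\bm q$.
\end{proposition}

\begin{proof}
The limit of $(Q^n\one)_i$ is the $\PP_i$-probability that every individual has exactly one child. On that event, Lemma~\ref{lines} shows that almost surely $R=1$, and so $Y_k=1$ for all $k$. If the limit is positive, then Assumption L fails, and convergence fails by Theorem~\ref{fixed}(ii).

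If $Q^n\one\to\bm0$, there is almost surely a first individual whose number $m$ of children differs from $1$. Given its type and $m$, the subtrees of its children are independent, and each is infinite with the same probability $\beta$. The probability that exactly one is infinite is $0$ if $m=0$, and is $m\beta(1-\beta)^{m-1}\le1/2$ if $m\ge2$. So $h_j\le1/2$ for all $j$. Corollary~\ref{zeroone} gives Assumption L, and Theorem~\ref{main} gives convergence.
\end{proof}

The condition holds if $\sup_if_i'(0)<1$, and so for all Poisson laws and all geometric laws on $\{0,1,\dots\}$. Many of these processes violate \eqref{old}. For example, take Poisson offspring with $M_{i,i+1}\ge i+1$. Comparison with a single-type Poisson process of mean $2$ gives $c:=\inf_ip_i>0$, and then $q_i\le e^{-c(i+1)}\to0$.

Our method also strengthens the condition for almost sure extinction given in \cite[Section 5]{BDH}. Let $\rho(\bar M^{(k)})$ be the spectral radius of the mean matrix of the $k$th augmented process.

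\begin{corollary}\label{spectral}
Suppose the process is irreducible, satisfies Assumption L, and has finite mean family sizes. Then $\bm q=\one$ in each of the following cases:
\begin{itemize}
\item[(i)] Assumption A holds and $\rho(\bar M^{(k)})\le1$ for infinitely many $k$;
\item[(ii)] Assumption B holds and $\rho(\bar M^{(k)})\le1$ for all large $k$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose $\bm q\ne\one$, and take a positive $\bm u$ from Lemma~\ref{super}. Then $M\bm u\ge\one-\bm G(\one-\bm u)\ge\bm u$. Under Assumption A, the strict inequality $\ak\bm u>u_k^*$ holds for all large $k$. Under Assumption B it holds infinitely often, since otherwise the process built from $\bm u$ in Lemma~\ref{counter} would contradict Theorem~\ref{main}(ii).

Fix such a $k$ and put $\bm d=\bar M^{(k)}\bm u-\bm u$ on $T_k$. Then
\[
d_i\ge\sum_{j>k}M_{ij}\,(\ak\bm u-u_j)\ge0,
\]
and $d_i>0$ if type $i$ can have a child outside $T_k$. By irreducibility, every type in $T_k$ leads to such a type in fewer than $k$ steps within $T_k$. So all entries of $(\bar M^{(k)})^k\bm u-\bm u=\sum_{n<k}(\bar M^{(k)})^n\bm d$ are positive, and $\rho(\bar M^{(k)})>1$. This contradicts the hypothesis in either case.
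\end{proof}

\section{Examples and relaxations of Assumption A}\label{examples}

We return to the two rules violating Assumption A that were examined in \cite[Section 6]{BDH}.

\medskip\noindent\textbf{Example 2 (Last-type replacement).}
Let $\ak$ be the point mass at $k$. More generally, let it be the point mass at some $j(k)\le k$, where $j(\cdot)$ takes all sufficiently large values. A positive sequence $u_j\to0$ has infinitely many records $r$, in the sense of the proof of Lemma~\ref{counter}. If $j(k)=r$, then $k\ge r$ and $\ak\bm u=u_r\ge u_k^*$. So Assumption B holds. Therefore
\[
\liminf_{k\to\infty}\qk=\bm q
\]
for every irreducible process satisfying Assumption L, and in particular whenever the process is irreducible and $\liminf_jq_j>0$. By \cite[Example 2]{BDH}, the limit need not exist.

\medskip\noindent\textbf{Example 3 (Uniform replacement).}
Let $\ak$ be uniform on $T_k$. Assumption B fails, as one sees by taking $u_{2^n}=1/n$ for $n\ge1$ and $u_j=2^{-j}$ otherwise. However, Theorem~\ref{fixed}(i) gives $\qk\to\bm q$ for every process in which $Y_k/k\to\infty$ on survival.

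We apply this to the process of \cite[Example 3]{BDH}. Its types are $2,3,\dots$, and we take $T_k=\{2,\dots,k\}$. Its parameters $\theta,\varepsilon\in(0,1)$ satisfy $3\theta\varepsilon^2<1$ (our $\theta$ is called $p$ there). Type $2^m$ has three children of type $2^{m+1}$ with probability $\theta_m$, where
\[
\theta_1=\theta,\qquad \theta_m=\theta\big(1-3\theta\varepsilon^{2^{m-1}}\big)\quad(m\ge2).
\]
Independently, each type $i\ge3$ has one child of type $i-1$ with probability $\varepsilon$. There are no other children. It was shown in \cite{BDH} that $\qk\to\one\ne\bm q$ for $1/3<\theta<2/3$. The range $\theta\ge2/3$ was left open, with numerical evidence of convergence to $\bm q$ at $\theta=7/9$. Our growth condition gives the exact threshold.

\begin{proposition}\label{uniform}
For this process with $\theta>1/3$ and uniform replacement, $\qk\to\bm q$ if and only if $\theta>2/3$.
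\end{proposition}

\appendix
\section{Proof of the result related to Example 3}

\begin{proof}[Proof of Proposition~\ref{uniform}]
The process is irreducible and $q_j\ge(1-\theta)(1-\varepsilon)$, so Assumption L holds. For an individual of type $2^m$, let $W_n$ count its descendants reached by $n$ consecutive steps that double the type. Let $1/3<\theta'<\theta$. For all large $m$, $\{W_n\}$ dominates a fixed Galton--Watson process with mean $3\theta'>1$ and at most three children per individual. The martingale of that process is bounded in $L^2$. So there is $\sigma>0$ such that, for all large $m$,
\begin{equation}\label{growth}
\PP_{2^m}\Big(\liminf_nW_n/(3\theta')^n>0\Big)\ge\sigma.
\end{equation}
In particular, $q_{2^m}\le1-\sigma$ for large $m$.

Suppose $\theta>2/3$, and take $\theta'>2/3$. For $2^m>i$, all seeds of level $2^m-1$ have type $2^m$ under $\PP_i$. For $n\ge1$, the $W_n$ descendants of such a seed are seeds of every level $k\in[2^{m+n-1},2^{m+n})$. Since $3\theta'>2$, we have $Y_k/k\to\infty$ as soon as the event in \eqref{growth} occurs for one seed of level $2^m-1$. Thus
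\[
\PP_i(Y_k/k\not\to\infty)\le\EE_i(1-\sigma)^{Y_{2^m-1}}\to q_i\qquad(m\to\infty),
\]
by Corollary~\ref{zeroone}(ii). So $Y_k/k\to\infty$ almost surely on $\{R\ge1\}$. Theorem~\ref{fixed}(i), with $a_k=p_2/(k-1)$, gives $\qk\to\bm q$.

Suppose now $\theta\le2/3$. We claim that under $\PP_{2^m}$ the tree $\cT_{2^m}$ is almost surely finite and has $3\theta$ seeds on average. This is clear for $m=1$. If it holds for $m-1$, then the type-$2^m$ individuals of $\cT_{2^m}$ form a Galton--Watson process with mean $3\theta\varepsilon^{2^{m-1}}<1$. So $\cT_{2^m}$ is finite, and its mean number of seeds is $3\theta_m/(1-3\theta\varepsilon^{2^{m-1}})=3\theta$, as claimed.

Let $2^l\le k<2^{l+1}$ and $\lambda_k=2^{l+1}(1-x_k)$. By the claim, $\EE_{2^m}Y_k=(3\theta)^{l+1-m}\le2^{l+1-m}$ for $m\le l$. An individual of type $j\in[2^m,2^{m+1})$ leads to a single individual of type $2^m$ with probability $\varepsilon^{j-2^m}$, and otherwise its descent ends before reaching that type. Lemma~\ref{rep} and the inequality $1-t^y\le y(1-t)$ for integers $y\ge0$ now give
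\begin{equation}\label{tail}
1-\bar q_j^{(k)}\le\varepsilon^{j-2^m}\min\big(1,\lambda_k2^{-m}\big),\qquad 2^m\le j<2^{m+1},\ j\le k.
\end{equation}
Average over $j\in T_k$, using $\min(1,z)\le\sqrt z$ and $2^{l+1}\le4(k-1)$. We obtain
\[
\lambda_k\le\frac4{1-\varepsilon}\sum_{m\ge1}\sqrt{\lambda_k2^{-m}}\le\frac{10}{1-\varepsilon}\sqrt{\lambda_k},
\]
so $\lambda_k\le C:=100/(1-\varepsilon)^2$. By \eqref{tail}, $\bar q_{2^m}^{(k)}\ge1-C2^{-m}$ for all $k\ge2^m$. For large $m$ this bound exceeds $1-\sigma\ge q_{2^m}$, so $\qk$ does not converge to $\bm q$.
\end{proof}

\end{document}
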